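\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title[Short proofs for XFEL standing waves]{Short proofs for the standing waves of the X-ray free electron laser Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Cao, Feng and Luo on the existence and strong instability of radial standing waves, of prescribed frequency or prescribed mass, for a Schr\"odinger equation with Coulomb, Hartree and power terms. One scaling inequality shows that weak limits are minimizers, that minimizers are solutions, and that nearby data blow up. One coercivity estimate controls both minimizing sequences and the flow, including at the critical mass. We also reprove their theorems for a partial harmonic potential. Along the way we extend their global existence criterion to the mass-critical power, remove a hypothesis from their last instability theorem, and answer their question about local minimizers.
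\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+b^2(x_1^2+x_2^2)\psi+\frac{\lambda_1}{|x|}\psi+\lambda_2(|\cdot|^{-1}*|\psi|^2)\psi-\lambda_3|\psi|^p\psi,\qquad \psi(0)=\psi_0,
\end{equation}
with $x\in\R^3$ and $0<p<4$, comes from a one-particle model of X-ray free electron lasers \cite{FR}. A standing wave is a solution $e^{i\omega t}u(x)$, so that
\begin{equation}\label{ell}
-\Delta u+\omega u+b^2(x_1^2+x_2^2)u+\frac{\lambda_1}{|x|}u+\lambda_2(|\cdot|^{-1}*|u|^2)u=\lambda_3|u|^pu.
\end{equation}
Cao, Feng and Luo \cite{CFL} developed a variational theory of these waves. They do not single out one theorem. We regard their treatment of $b=0$ as the main result and restate it as Theorems \ref{A}--\ref{C}. For completeness we also reprove their theorems for $b\ne0$. No lemma proved in \cite{CFL} is assumed.

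For complex-valued $v$ put
\begin{gather*}
M(v)=\int|v|^2,\qquad T(v)=\int|\nabla v|^2,\qquad H(v)=b^2\int(x_1^2+x_2^2)|v|^2,\\
C(v)=\int\frac{|v|^2}{|x|},\qquad D(v)=\iint\frac{|v(x)|^2|v(y)|^2}{|x-y|},\qquad P(v)=\frac{\lambda_3}{p+2}\int|v|^{p+2}.
\end{gather*}
The energy space $X$ has norm $(M+T+H)^{1/2}$, so $X=H^1$ when $b=0$. We write $H^1_r$ for the radial functions in $H^1$. Let
\[
W=\tfrac12\lambda_1C+\tfrac14\lambda_2D,\qquad \sigma=\tfrac32p.
\]
The energy, the action, and the Pohozaev and Nehari functionals are
\begin{align*}
E&=\tfrac12(T+H)+W-P, & S&=E+\tfrac12\omega M,\\
Q&=T-H+W-\sigma P, & I&=T+H+\omega M+\lambda_1C+\lambda_2D-(p+2)P.
\end{align*}
They are $C^1$ on $X$, viewed as a real Hilbert space. Let $R$ be the positive radial ground state of $-\Delta R+R=R^{7/3}$, and for $\lambda_3>0$ set $c_*=\lambda_3^{-3/2}M(R)$.

A standing wave $e^{i\omega t}u$ is \emph{strongly unstable} if $u$ is a limit in $X$ of data whose solutions blow up in finite time. A set $\mathcal M\subset X$ is \emph{orbitally stable} if data near $\mathcal M$ give global solutions and $\sup_{t\ge0}\operatorname{dist}(\psi(t),\mathcal M)\to0$ as $\operatorname{dist}(\psi_0,\mathcal M)\to0$.

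\medskip
We begin without confinement, under the hypotheses
\begin{equation}\label{hyp}
b=0,\qquad \lambda_1\ge0,\qquad \lambda_2,\lambda_3>0,\qquad \tfrac43\le p<4.
\end{equation}

\begin{theorem}\label{A}
Assume \eqref{hyp}, let $\omega>0$, and put
\[
d(\omega)=\inf\{S(v):v\in H^1_r\setminus\{0\},\ Q(v)=0\}.
\]
\begin{enumerate}
\item The infimum is positive and attained. Every minimizer $u$ solves \eqref{ell}, and $e^{i\omega t}u$ is strongly unstable.
\item The sets
\[
\mathcal A=\{v\in H^1_r:S(v)<d(\omega),\ Q(v)>0\},\quad
\mathcal B=\{v\in H^1_r:S(v)<d(\omega),\ Q(v)<0\}
\]
are invariant under \eqref{nls}. Solutions starting in $\mathcal A$ are global. Solutions starting in $\mathcal B$ with $|x|\psi_0\in L^2$ blow up in finite time.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Assume \eqref{hyp} with $p=\frac43$. Every $\psi_0\in H^1$ with $M(\psi_0)\le c_*$ gives a global solution. For each $c>c_*$, some solution of mass $c$ blows up in finite time.
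\end{theorem}

\begin{theorem}\label{C}
Assume \eqref{hyp}, and for $c>0$ put
\[
\gamma(c)=\inf\{E(v):v\in H^1_r,\ M(v)=c,\ Q(v)=0\}.
\]
\begin{enumerate}
\item For any $c$, every minimizer $u_c$ solves \eqref{ell} with some $\omega=\omega_c\in\R$, and $e^{i\omega_ct}u_c$ is strongly unstable.
\item If $p>\frac43$, there is $c_0>0$ such that, for $0<c<c_0$, $\gamma(c)$ is positive and attained and $\omega_c>0$. As $c\to0$, each of $\|\nabla u_c\|_{L^2}$, $\omega_c$ and $\gamma(c)$ tends to $+\infty$.
\item If $p=\frac43$ and $c_*<c<(\frac97)^{3/2}c_*$, then $\gamma(c)$ is positive and attained and $\omega_c>0$. If $p=\frac43$ and $0<c\le c_*$, then $E$ has no critical point on $\{v\in H^1_r:M(v)=c\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Proposition 1.1 and Theorems 1.2--1.5 of \cite{CFL}. Global existence in $\mathcal A$ is obtained there only for $p>\frac43$. For $\lambda_1=0$, earlier results are due to Kikuchi (see the account in \cite{BJL}), Bellazzini, Jeanjean and Luo \cite{BJL}, Ye \cite{Ye}, and Feng, Chen and Wang \cite{FCW}.
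\end{remark}

\begin{remark}
The proof is simpler than the earlier ones known to us in three places.

\emph{Minimizers are solutions.} In \cite{CFL}, and in the direct method of Bieganowski and Mederski \cite{BM}, the constraint $Q=0$ carries a Lagrange multiplier that must be shown to vanish. In \cite{BJL,HW}, solutions come from a mountain pass construction. Here the equation follows in three lines from inequality \eqref{key}, which is needed for blow-up anyway.

\emph{A priori bounds.} At the critical mass, global existence is proved in \cite{CFL} by rescaling a hypothetical blow-up solution and extracting a profile. Coercivity in \cite{BM}, for general local nonlinearities, also uses rescaling and concentration. Here every bound comes from Lemma \ref{coer}, which holds on both sides of $\{Q=0\}$ and uses no compactness.

\emph{No loss of mass.} The proofs in \cite{CFL,BJL,HW} first show that $\gamma$ is strictly decreasing. We minimize over $M\le c$ and test the minimizer against itself. We need no monotonicity or continuity of $\gamma$, and no Brezis--Lieb splitting.
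\end{remark}

\begin{remark}
The contribution is the shortened argument, and several of its ingredients are known. Replacing the sphere by the ball is the idea of \cite{BM}. The blow-up scheme is that of Berestycki and Cazenave \cite{BC}, later shortened by Le Coz \cite{LC}; for the use of $S-\frac12Q$ see also Ohta \cite{Oh}. Inequalities like \eqref{key} appear in \cite{CFL,CTY,HW}. Deducing criticality from continuity of the projection onto the constraint is in the spirit of \cite{SW,JL}. Inequality \eqref{lions} is due to Lions \cite{Li}. The case $p=\frac43$ of \eqref{interp} and the computation giving $\frac97$ are in \cite{CFL}, whose authors also note that radial compactness can shorten their existence proof.
\end{remark}

We now let $b\ne0$ and write $N=T+H$.

\begin{theorem}\label{D}
Let $b\neq0$, $\lambda_1,\lambda_2\in\R$ and $\psi_0\in X$. The solution of \eqref{nls} is global in each of the following cases:
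\begin{enumerate}
\item $\lambda_3<0$;
\item $\lambda_3>0$ and $p<\frac43$;
\item $\lambda_3>0$, $p=\frac43$ and $M(\psi_0)<c_*$;
\item $\lambda_3>0$, $p>\frac43$, $N(\psi_0)<\rho$ and $M(\psi_0)<c_\rho$, where $\rho>0$ is arbitrary and $c_\rho\in(0,1)$ is small enough.
\end{enumerate}
\end{theorem}

For $c>0$ and $0<r\le\infty$, let $\mathcal M(c,r)$ be the set of minimizers of
\[
m(c,r)=\inf\{E(v):v\in X,\ M(v)=c,\ N(v)\le r\}.
\]

\begin{theorem}\label{E}
Let $b\ne0$, $\lambda_1,\lambda_2\le0$ and $\lambda_3>0$.
\begin{enumerate}
\item If $p<\frac43$, or if $p=\frac43$ and $c<c_*$, then $\mathcal M(c,\infty)$ is nonempty and orbitally stable.
\item If $p\ge\frac43$, there is $r_0>0$ with the following property. For each finite $r>r_0$ there is $c_r\in(0,1)$ such that, for $c<c_r$, the set $\mathcal M(c,r)$ is nonempty, orbitally stable and contained in $\{N\le rc/2\}$. When $p=\frac43$, it equals $\mathcal M(c,\infty)$.
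\end{enumerate}
\end{theorem}

Finally, a \emph{ground state} is a nonzero solution of \eqref{ell} in $X$ of least action. Put $K=Q+\frac32I$ and
\[
d_K=\inf\{S(v):v\in X\setminus\{0\},\ K(v)=0\},\quad
\alpha=\inf\{S(v):v\in X,\ K(v)<0,\ Q(v)=0\}.
\]

\begin{theorem}\label{F}
Let $b\ne0$, $\lambda_1=0$, $\lambda_2\ge0$, $\lambda_3>0$, $\omega>0$ and $\frac43\le p<4$. Then $d_K$ is attained, and its minimizers are exactly the ground states. If $\alpha\ge d_K$, then $e^{i\omega t}u$ is strongly unstable for every ground state $u$.
\end{theorem}

\begin{remark}
Theorems \ref{D}--\ref{F} contain Theorems 1.6--1.8, Proposition 1.9 and Theorem 1.11 of \cite{CFL}. The last sentence of Theorem \ref{E} answers the question in \cite[Remark 1.9]{CFL}. For $p<2$, their Theorem 1.11 also assumes $\partial_s^2S(s^{3/2}u(s\cdot))|_{s=1}\le0$, which we do not need. The local minimization problem comes from \cite{BBJV}, the stability argument from \cite{CL}, and the cross-constrained problem from \cite{Zh}. The compactness step and the virial bound in Section \ref{s6} follow the lines of \cite{CFL}.
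\end{remark}

Section \ref{s2} lists the standard tools and proves the scaling lemma. Sections \ref{s3} and \ref{s4} prove the main result. Sections \ref{s5} and \ref{s6} treat $b\ne0$.

\section{Preliminaries}\label{s2}

Constants implied by $\lesssim$ depend only on the fixed parameters. We use the same Cauchy theory as \cite{CFL}.

\begin{proposition}[{\cite[Chapters 4, 6 and 9]{Ca}}]\label{cauchy}
Each $\psi_0\in X$ gives a unique maximal solution $\psi\in C([0,t^*),X)$ of \eqref{nls}. It conserves $M$ and $E$. If $t^*<\infty$, then $\|\psi(t)\|_X\to\infty$ as $t\to t^*$. If $|x|\psi_0\in L^2$, then $\frac{d^2}{dt^2}\|x\psi(t)\|_{L^2}^2=8Q(\psi(t))$ on $[0,t^*)$.
\end{proposition}

By uniqueness, radial data stay radial when $b=0$. Since $\|x\psi\|_{L^2}^2\geq0$,
\begin{equation}\label{glassey}
|x|\psi_0\in L^2\ \text{ and }\ \sup_{t<t^*}Q(\psi(t))<0\quad\Longrightarrow\quad t^*<\infty.
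\end{equation}
Hardy's inequality gives $\||\cdot|^{-1}*|v|^2\|_{L^\infty}\le2\sqrt{MT}$. Together with the Gagliardo--Nirenberg inequality, this yields
\begin{equation}\label{GN}
|W|\le\big(|\lambda_1|+\tfrac12|\lambda_2|M\big)\sqrt{MT},\qquad |P|\lesssim M^{\frac{4-p}4}T^{\frac{3p}4}.
\end{equation}
For $p=\frac43$ and $\lambda_3>0$, Weinstein's sharp inequality \cite{We} reads
\begin{equation}\label{sharp}
2P\le(M/c_*)^{2/3}\,T,\quad\text{with equality for multiples of }R.
\end{equation}
The function $R$ decays exponentially. The embedding $H^1_r\subset L^{p+2}$ is compact \cite{St}.

The next lemma is our main tool.

\begin{lemma}\label{scal}
Let $\Gamma\subset X$, $J\in C^1(X,\R)$ and $\kappa>0$. Let $\tau_s:\Gamma\to\Gamma$, $s>0$, be maps with $\tau_1=\mathrm{id}$ and $s\frac{d}{ds}S(\tau_sv)=J(\tau_sv)$. Suppose that
\[
k_v(s)=s^{-\kappa}J(\tau_sv)
\]
is continuous in $(v,s)$ and that, for each $v\in\Gamma$, it is strictly decreasing in $s$ and positive for small $s$. Put $d=\inf\{S(v):v\in\Gamma,\ J(v)=0\}$.
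\begin{enumerate}
\item[(a)] If $v\in\Gamma$ and $J(v)<0$, then $S(v)-\frac1\kappa J(v)>d$.
\item[(b)] If $u$ is a minimizer, then $J(\tau_su)<0$ and $S(\tau_su)<d$ for all $s>1$.
\item[(c)] If $u$ is a minimizer and $w:(-\varepsilon_0,\varepsilon_0)\to\Gamma$ is a $C^1$ curve with $w(0)=u$, then $S'(u)w'(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $k_v(s)=0$. Since $k_v$ decreases and $k_v(1)=J(v)$, we have, for $s$ on either side of $1$,
\begin{equation}\label{key}
d\le S(\tau_sv)=S(v)+\int_1^st^{\kappa-1}k_v(t)\,dt\le S(v)+\frac{s^\kappa-1}{\kappa}J(v).
\end{equation}
If $J(v)<0$, then $k_v$ has a zero in $(0,1)$, and (a) follows. Part (b) holds because $k_u<0$ on $(1,\infty)$.

For (c), $k_u$ changes sign at $1$, so $k_{w(\varepsilon)}$ has a zero $s_\varepsilon$ that tends to $1$ as $\varepsilon\to0$. Also $J(w(\varepsilon))=O(\varepsilon)$. Thus \eqref{key} gives $S(u)\le S(w(\varepsilon))+o(\varepsilon)$ for both signs of $\varepsilon$.
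\end{proof}

We include a proof of the classical Pohozaev identity. For $b=0$ it is used only for the nonexistence assertion of Theorem \ref{C}.

\begin{lemma}\label{poh}
If $u\in X$ solves \eqref{ell} with $\omega\in\R$, then $I(u)=Q(u)=0$.
\end{lemma}

\begin{proof}
Testing with $u$ gives $I(u)=0$. Write the equation as $-\Delta u+Uu=\lambda_3|u|^pu$. Since $U\in L^2_{\rm loc}$ and $|u|^p\in L^{6/p}$ with $6/p>3/2$, elliptic regularity gives $u\in L^\infty_{\rm loc}\cap H^2_{\rm loc}$. Let $Y=\chi(\varepsilon x)x$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Testing with $Y\cdot\nabla u$ gives
\[
\int\sum_{j,l}\partial_jY_l\operatorname{Re}(\partial_ju\,\partial_l\bar u)
-\int\operatorname{div}Y\Big(\frac{|\nabla u|^2+U|u|^2}2-\frac{\lambda_3|u|^{p+2}}{p+2}\Big)
=\frac12\int(Y\cdot\nabla U)|u|^2.
\]
By symmetry, the Hartree part of the right side is
\[
-\frac{\lambda_2}4\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^3}|u(x)|^2|u(y)|^2.
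\]
The fields $Y$ are uniformly Lipschitz, so dominated convergence applies as $\varepsilon\to0$. Using $I(u)=0$, we obtain $T-\sigma P=H-W$.
\end{proof}

The last lemma is standard and is needed only for $b\ne0$.

\begin{lemma}\label{cc}
Let $b\ne0$ and let $(v_n)$ be bounded in $X$.
\begin{enumerate}
\item[(a)] If $\liminf\|v_n\|_{L^{p+2}}>0$, then a subsequence has a nonzero weak limit after translations in $x_3$.
\item[(b)] If $v_n\rightharpoonup u$, then $C(v_n)\to C(u)$, and $A(v_n)=A(u)+A(v_n-u)+o(1)$ for each $A\in\{M,T,H,C,D,P\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) (See \cite[Lemma 3.4]{BBJV}.) Summing Sobolev's inequality over the slabs $\Sigma_j=\{j<x_3<j+1\}$ gives $\|v\|_{L^{p+2}}^{p+2}\lesssim\|v\|_{H^1}^2\sup_j\|v\|_{L^{p+2}(\Sigma_j)}^p$. The claim follows because restriction $X\to L^{p+2}(\Sigma_0)$ is compact.

(b) The first claim follows from Rellich's theorem, since $|x|^{-1}$ lies in $L^2_{\rm loc}$ and vanishes at infinity. The splitting is immediate for $M,T,H,C$, and for $P$ it is the Brezis--Lieb lemma \cite{BL}. By the Hardy--Littlewood--Sobolev inequality, $D(v)$ is a bounded quadratic form in $|v|^2\in L^{6/5}$. In that space $|v_n-u|^2\rightharpoonup0$ and $|v_n|^2-|v_n-u|^2\to|u|^2$, which gives the splitting of $D$.
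\end{proof}

\section{Strong instability without partial confinement}\label{s3}

Assume \eqref{hyp} in this section and the next. We treat three problems together:
\begin{align*}
\text{(free)}&\qquad \Gamma=H^1_r\setminus\{0\},&&\omega>0;\\
\text{(ball)}&\qquad \Gamma=\{v\in H^1_r:0<M(v)\le c\},&&\omega=0;\\
\text{(sphere)}&\qquad \Gamma=\{v\in H^1_r:M(v)=c\},&&\omega=0.
\end{align*}
In each case let $d=\inf\{S(v):v\in\Gamma,\ Q(v)=0\}$. The dilation $v_s=s^{3/2}v(s\cdot)$ preserves $M$ and $\Gamma$, and
\begin{equation}\label{fibre}
E(v_s)=\tfrac12s^2T+sW-s^\sigma P,\qquad s^{-2}Q(v_s)=T+s^{-1}W-\sigma s^{\sigma-2}P,
\end{equation}
where $T,W,P$ are evaluated at $v$. Since $W>0$ and $\sigma\ge2$, Lemma \ref{scal} applies with $\tau_sv=v_s$, $J=Q$ and $\kappa=2$. Put
\begin{equation}\label{defF}
F=E-\tfrac12Q=\tfrac12W+\big(\tfrac\sigma2-1\big)P\ge0.
\end{equation}

\begin{lemma}\label{coer}
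\emph{(a)} $P$ is bounded away from zero on $\{v\in H^1\setminus\{0\}:Q(v)\le0\}$.

\emph{(b)} For each $a>0$, $T$ is bounded on $\{v\in H^1:E(v)\le a,\ F(v)\le a\}$.
\end{lemma}

\begin{proof}
The function $\phi=|\cdot|^{-1}*|v|^2$ satisfies $-\Delta\phi=4\pi|v|^2$ and $\|\nabla\phi\|_{L^2}^2=4\pi D$. Hence
\begin{equation}\label{lions}
4\pi\int|v|^3=\int\nabla\phi\cdot\nabla|v|\le\sqrt{4\pi DT}.
\end{equation}
We have $D\lesssim W$ and $\int|v|^6\lesssim T^3$. H\"older's inequality therefore gives
\begin{equation}\label{interp}
P\lesssim\Big(\int|v|^3\Big)^{\frac{4-p}3}\Big(\int|v|^6\Big)^{\frac{p-1}3}\lesssim T^{\frac{5p-2}6}W^{\frac{4-p}6}.
\end{equation}

(a) If $Q\le0$, then $T+W\le\sigma P$, so $P\lesssim P^{(2p+1)/3}$. The exponent exceeds $1$.

(b) We have $T\le2a+2P$. If $p>\frac43$, then \eqref{defF} bounds $P$. If $p=\frac43$, then \eqref{defF} gives $W\le2a$, and \eqref{interp} gives $P\lesssim a^{4/9}T^{7/9}$. In both cases $T$ is bounded.
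\end{proof}

Where $Q\ge0$ we have $F\le E$. So Lemma \ref{coer}(b) and the conservation laws give
\begin{equation}\label{glob}
Q(\psi(t))\ge0\ \text{ for all }t<t^*\quad\Longrightarrow\quad t^*=\infty.
\end{equation}

\begin{lemma}\label{exist}
In the free problem, $d$ is positive and attained. The same holds in the ball problem, provided that $c>c_*$ when $p=\frac43$.
\end{lemma}

\begin{proof}
Take a multiple $v\in\Gamma$ of $R$, with mass above $c_*$ if $p=\frac43$. By \eqref{fibre} and \eqref{sharp}, $Q(v_s)$ changes sign. So the constraint set is not empty.

Let $(v_n)$ be a minimizing sequence. On it $E=F\ge0$ and $S=F+\frac\omega2M$. Hence $E$, $F$ and $M$ are bounded, and so is $T$ by Lemma \ref{coer}(b). Along a subsequence, $v_n\to u$ weakly in $H^1_r$, strongly in $L^{p+2}$ and almost everywhere. Lemma \ref{coer}(a) gives $u\ne0$.

The functionals $M$, $T$ and, by Fatou's lemma, $W$ are lower semicontinuous along this sequence. Therefore
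\[
u\in\Gamma,\qquad Q(u)\le0,\qquad S(u)-\tfrac12Q(u)=F(u)+\tfrac\omega2M(u)\le d.
\]
Lemma \ref{scal}(a) excludes $Q(u)<0$. Thus $u$ is a minimizer, and $d\ge\frac12W(u)>0$.
\end{proof}

\begin{lemma}\label{dyn}
In each of the three problems, the sets
\[
\Gamma^\pm=\{v\in\Gamma:S(v)<d,\ \pm Q(v)>0\}
\]
are invariant under \eqref{nls}. Data in $\Gamma^+$ give global solutions. Data in $\Gamma^-$ with $|x|\psi_0\in L^2$ give solutions that blow up in finite time, and every minimizer is an $H^1$ limit of such data.
\end{lemma}

\begin{proof}
The flow preserves $\Gamma$ and $S$, and $Q$ does not vanish on $\Gamma\cap\{S<d\}$. This proves invariance. On $\Gamma^+$ we apply \eqref{glob}. On $\Gamma^-$, Lemma \ref{scal}(a) gives $Q(\psi(t))<2(S(\psi_0)-d)<0$, and we apply \eqref{glassey}.

If $u$ is a minimizer, then $u_s\in\Gamma^-$ for $s>1$ by Lemma \ref{scal}(b), and $u_s\to u$ as $s\downarrow1$. The set $\Gamma^-$ is open in $\Gamma$. Compactly supported functions are dense in $\Gamma$: cut off radially, then multiply by a constant to restore the mass. The last claim follows.
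\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Apply Lemmas \ref{exist} and \ref{dyn} to the free problem. It remains to show that a minimizer $u$ solves \eqref{ell}. Lemma \ref{scal}(c) with $w=u+\varepsilon\varphi$ gives $S'(u)\varphi=0$ for $\varphi\in H^1_r$. Since $S'(u)$ is rotation invariant, averaging over rotations extends this to all $\varphi\in H^1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
If $M\le c_*$, then $Q\ge T-2P\ge0$ by \eqref{sharp}, and \eqref{glob} applies.

If $v$ is a multiple of $R$ of mass $c>c_*$, then $T(v)<2P(v)$. By \eqref{fibre}, $\psi_0=v_s$ has negative energy for large $s$. Then \eqref{defF} gives $Q(\psi(t))\le2E(\psi_0)<0$, and \eqref{glassey} applies.
\end{proof}

\section{Normalized solutions without partial confinement}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Let $u$ be a minimizer of the sphere problem. For $\varphi\in H^1_r$, apply Lemma \ref{scal}(c) to $w=\sqrt c\,(u+\varepsilon\varphi)/\|u+\varepsilon\varphi\|_{L^2}$. This gives
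\begin{equation}\label{freq}
E'(u)\varphi+\omega_c\operatorname{Re}\int u\bar\varphi=0,\qquad \omega_c=-\frac{E'(u)u}{c}.
\end{equation}
Averaging over rotations shows that $u$ solves \eqref{ell} with $\omega=\omega_c$. Strong instability is part of Lemma \ref{dyn}. This proves (1).

For the existence claims in (2) and (3), let $u$ be any minimizer of the ball problem. Lemma \ref{exist} provides one, with $E(u)>0$. It suffices to prove
\begin{equation}\label{sign}
E'(u)u<0.
\end{equation}
Indeed, if $M(u)<c$, then Lemma \ref{scal}(c) with $w=(1+\varepsilon)u$ contradicts \eqref{sign}. So $M(u)=c$, the ball and sphere problems have the same minimizers, and $\omega_c>0$ by \eqref{freq}.

At $u$ we have
\begin{equation}\label{neh}
T+W=\sigma P,\qquad -E'(u)u=(p+2)P-T-\lambda_1C-\lambda_2D\ge(p+2)P-T-4W.
\end{equation}
If $p=\frac43$, we eliminate $W$ and use \eqref{sharp}:
\[
-E'(u)u\ge3T-\tfrac{14}3P\ge\Big(3-\tfrac73(c/c_*)^{2/3}\Big)T.
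\]
This is positive when $c<(\frac97)^{3/2}c_*$.

If $p>\frac43$, then $T\le\sigma P\lesssim c^{(4-p)/4}T^{3p/4}$. So $T\to\infty$ as $c\to0$, uniformly over minimizers. Also $W\lesssim\sqrt T$ for $c\le1$, by \eqref{GN}. For small $c$, \eqref{neh} and $P\ge T/\sigma$ therefore give
\[
-E'(u)u\ge\frac{4-p}{3p}T-4W\ge\frac{4-p}{6p}T.
\]
This proves \eqref{sign}, and with \eqref{freq} it shows that $\omega_c\to\infty$. Moreover $\gamma(c)=F(u)\ge(\frac12-\frac1\sigma)T\to\infty$.

Finally, let $p=\frac43$ and $c\le c_*$. A critical point of $E$ on the radial sphere solves \eqref{ell} for some $\omega$, so $Q=0$ there by Lemma \ref{poh}. This is impossible, since $Q\ge W>0$ by \eqref{sharp}.
\end{proof}

\section{Normalized solutions with partial confinement}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
In cases (1)--(3), \eqref{GN} and \eqref{sharp} show that
\begin{equation}\label{coer2}
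N\text{ is bounded on }\{E\le a,\ M\le c\}
\end{equation}
for all $a$ and $c$, with $c<c_*$ in case (3). The conservation laws then give $t^*=\infty$.

In case (4), use \eqref{GN} to choose $c_\rho$ so that $|E-\frac12N|<\frac14\rho$ on $\{N\le2\rho,\ M<c_\rho\}$. Then $E(\psi_0)<\frac34\rho$, whereas $N(\psi(t))=2\rho$ would imply $E(\psi(t))>\frac34\rho$. So $N(\psi(t))<2\rho$ for all $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{E}}]
We prove both parts together, taking $r=\infty$ in part (1). Write $m=m(c,r)$ and $\mathcal M=\mathcal M(c,r)$.

\emph{Step 1: the constants in part (2).} Put $L=|\lambda_1|+\frac12|\lambda_2|$ and $r_0=8|b|+16L^2$. Given $r>r_0$, use \eqref{GN} to choose $c_r<1$ so that $P\le\frac18N$ on $\{M<c_r,\ N\le r\}$. On this set $|W|\le L\sqrt{MN}\le\frac18N+2L^2M$, so $E\ge\frac14N-2L^2M$. Hence
\begin{equation}\label{barrier}
M<c_r,\quad N\le r,\quad E\le|b|M\qquad\Longrightarrow\qquad N\le\tfrac12r_0M.
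\end{equation}
When $p=\frac43$ we take $c_r\le c_*/8$. By \eqref{sharp}, the hypothesis $N\le r$ in \eqref{barrier} is then unnecessary.

\emph{Step 2: $m<|b|c$.} The planar operator $-\Delta+b^2(x_1^2+x_2^2)$ has lowest eigenvalue $2|b|$, with a normalized Gaussian eigenfunction $g$. In particular $N\ge2|b|M$ on $X$. Take $h\in C_c^\infty(\R)$ with $\int|h|^2=c$, and let $v=g(x_1,x_2)s^{1/2}h(sx_3)$. Then $N(v)=2|b|c+O(s^2)$, $W(v)\le0$, and $P(v)$ is a positive multiple of $s^{p/2}$. Since $p/2<2$, small $s$ gives $N(v)<r$ and $E(v)<|b|c$.

\emph{Step 3: smaller masses.} Put $\Phi=E-\frac mcM$. We claim that
\begin{equation}\label{phi}
\Phi(v)>0\qquad\text{if }0<M(v)<c\text{ and }N(v)\le r.
\end{equation}
If $E(v)>|b|M(v)$, this follows from Step 2. Otherwise let $t=\sqrt{c/M(v)}>1$. Then $N(tv)\le r$, by \eqref{barrier} when $r$ is finite. Since $\lambda_2\le0<\lambda_3$, we get $m\le E(tv)<t^2E(v)$, which is \eqref{phi}.

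\emph{Step 4: compactness.} Let $(v_n)$ be a minimizing sequence. It is bounded, by \eqref{coer2} or by the constraint, so we may assume $v_n\rightharpoonup u$.

Suppose $u=0$, so that $C(v_n)\to0$. If $\|v_n\|_{L^{p+2}}\to0$ along a subsequence, then $D(v_n)\lesssim\|v_n\|_{L^{12/5}}^4\to0$ by interpolation. This gives $m\ge|b|c$, contrary to Step 2. So Lemma \ref{cc} provides translates $\tilde v_n\rightharpoonup\tilde u\ne0$, and
\[
m\le\lim E(\tilde v_n)=m+\tfrac12\lambda_1C(\tilde u).
\]
This forces $\lambda_1=0$, in which case the problem is invariant under translations in $x_3$. We may therefore assume $u\ne0$.

Let $w_n=v_n-u$. By Lemma \ref{cc}(b), $M(w_n)<c$ and $N(w_n)\le r$ for large $n$, so $\Phi(w_n)\ge0$. The same lemma gives $\Phi(u)+\Phi(w_n)\to0$, so $\Phi(u)\le0$. Since $0<M(u)\le c$ and $N(u)\le r$, \eqref{phi} forces $M(u)=c$. Hence $u\in\mathcal M$, $\Phi(w_n)\to0$ and $M(w_n)\to0$. By \eqref{GN}, $N(w_n)\to0$, and so $v_n\to u$ in $X$.

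In part (2), Step 2 and \eqref{barrier} give $\mathcal M\subset\{N\le r_0c/2\}$. When $p=\frac43$, they give the same inclusion for the nonempty set $\mathcal M(c,\infty)$. Hence $m(c,r)=m(c,\infty)$, and the two sets of minimizers coincide.

\emph{Step 5: stability.} Suppose $\operatorname{dist}(\psi_{0,n},\mathcal M)\to0$. Since $\mathcal M$ is bounded, $M(\psi_{0,n})\to c$ and $E(\psi_{0,n})\to m<|b|c$. For large $n$, the solutions $\psi_n$ are global and uniformly bounded in $X$. In part (1) this follows from \eqref{coer2}. In part (2), \eqref{barrier} and continuity keep $N(\psi_n(t))$ below $r/2$.

For any times $t_n\ge0$, the functions $\sqrt{c/M(\psi_{0,n})}\,\psi_n(t_n)$ thus form a minimizing sequence. Step 4, applied to every subsequence, gives $\operatorname{dist}(\psi_n(t_n),\mathcal M)\to0$.
\end{proof}

\section{Strong instability with partial confinement}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{F}}]
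Let $\kappa=3p+3\ge7$ and $v^s=s^3v(s\cdot)$. Since $\lambda_1=0$,
\begin{align*}
S(v^s)&=\tfrac12\big(s^5T+s^3\omega M+sH\big)+s^7W-s^\kappa P,\\
K(v^s)&=\tfrac12\big(5s^5T+3s^3\omega M+sH\big)+7s^7W-\kappa s^\kappa P.
\end{align*}
So Lemma \ref{scal} applies with $\Gamma=X\setminus\{0\}$, $\tau_sv=v^s$ and $J=K$. The functional $G=S-K/\kappa$ satisfies $G(v)\gtrsim\|v\|_X^2$.

\emph{Step 1: ground states.} Concentrating a function at fixed mass produces $v$ with $W(v)<P(v)$. For this $v$, $K(v^s)$ changes sign, so the constraint set is not empty.

A minimizing sequence $(v_n)$ is bounded, because $G(v_n)\to d_K$. From $K(v_n)=0$ we get $\|v_n\|_X^2\lesssim P(v_n)\lesssim\|v_n\|_X^{p+2}$, so $P(v_n)\gtrsim1$. By Lemma \ref{cc}, after translating we may assume $v_n\rightharpoonup u\ne0$. With $w_n=v_n-u$,
\[
G(u)+G(w_n)\to d_K,\qquad K(u)+K(w_n)\to0.
\]
Thus $G(u)\le d_K$, and $G(w_n)<d_K$ for large $n$. Lemma \ref{scal}(a) gives $K(u)\ge0$ and $K(w_n)\ge0$. Hence $K(u)=0$, and $u$ is a minimizer.

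Every minimizer solves \eqref{ell} by Lemma \ref{scal}(c), and every solution satisfies $K=0$ by Lemma \ref{poh}. So the minimizers are exactly the ground states.

\emph{Step 2: blow-up.} Assume $\alpha\ge d_K$, and let $\mathcal O=\{K<0,\ Q<0\}$. At a nonzero point of $\partial\mathcal O$, either $K=0$, or $K<0=Q$. In both cases
\begin{equation}\label{bdry}
S-\tfrac12Q\ge S\ge d_K.
\end{equation}
Hence the open set $\mathcal K=\mathcal O\cap\{S<d_K\}$ is invariant under \eqref{nls}.

For $v\in\mathcal O$, follow the path $s^{3/(p+2)}v(s\cdot)$, $s\ge1$. Along it $P$ is constant, $M,H,W$ do not increase, and $T\to\infty$. So $Q\to\infty$, and the path meets $\partial\mathcal O$. The quantity
\[
S-\tfrac12Q=H+\tfrac12\omega M+\tfrac12W+\big(\tfrac\sigma2-1\big)P
\]
does not increase along the path. By \eqref{bdry}, it is at least $d_K$ at $v$. Thus $Q(\psi(t))\le2(S(\psi_0)-d_K)<0$ when $\psi_0\in\mathcal K$. By \eqref{glassey}, all data in $\mathcal K\cap C_c^\infty$ lead to blow-up, and these are dense in $\mathcal K$.

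\emph{Step 3: every ground state $u$ lies in the closure of $\mathcal K$.} Lemma \ref{scal}(b) gives $S(u^s)<d_K$ and $K(u^s)<0$ for $s>1$. Moreover,
\begin{align*}
\frac d{ds}Q(u^s)\Big|_{s=1}&=5T-H+7W-\sigma\kappa P\\
&=3Q+2I-2\omega M-4W-(3p\sigma-2p-4)P.
\end{align*}
This is negative, because $Q(u)=I(u)=0$ and $3p\sigma-2p-4\ge4p-4>0$. So $u^s\in\mathcal K$ for $s>1$ close to $1$. Since $u^s\to u$ in $X$ as $s\downarrow1$, the proof is complete.
\end{proof}

\end{document}
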